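\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\ub}{\bar{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Strong shocks for the Euler-alignment system]{Stability of shock profiles of arbitrary strength for the Euler-alignment system with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study shock waves of the one-dimensional Euler-alignment system with a convex pressure and a communication kernel comparable to $|x|^{-1-\alpha}$. For $1<\alpha<2$ we prove that every Lax shock has a monotone traveling profile, unique up to translation, and that this profile is time-asymptotically stable up to a dynamical shift. The shock may be arbitrarily strong. The perturbation is small in $H^\alpha\times H^1$, and it need not be integrable or have zero mass. For $0<\alpha\le1$ no smooth profile exists. The proof is a weighted energy estimate with a shift, carried out for two flux defects that vanish on all translates of the profile. To our knowledge, this is the first stability result for shock profiles of this system.
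\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the one-dimensional Euler-alignment system with pressure:
\begin{equation}\label{EA}
\begin{cases}
\rho_t+(\rho u)_x=0,\qquad x\in\R,\quad t>0,\\[2pt]
(\rho u)_t+(\rho u^2+p(\rho))_x=\rho(x)\,\mathrm{p.v.}\displaystyle\int_\R\phi(x-y)\big(u(y)-u(x)\big)\rho(y)\,dy.
\end{cases}
\end{equation}
Here $\rho>0$ and $u$ are the density and velocity of a continuum of agents, and $\phi$ is their communication kernel. We assume that $\phi$ is even and measurable, that $p\in C^\infty(0,\infty)$, and that
\begin{equation}\label{hyp}
C_\phi^{-1}|z|^{-1-\alpha}\le\phi(z)\le C_\phi|z|^{-1-\alpha},\qquad p'>0,\qquad p''\ge0.
\end{equation}
Unless stated otherwise, $1<\alpha<2$. The model case is $\phi(z)=|z|^{-1-\alpha}$ and $p(\rho)=\rho^\gamma$ with $\gamma\ge1$. The initial data $(\rho_0,u_0)$ tend to constant states $(\rho_\pm,u_\pm)$, $\rho_\pm>0$, as $x\to\pm\infty$.

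Alignment acts as a nonlocal, density-dependent viscosity of order $\alpha$. One therefore expects the Riemann problem for the Euler equations to govern the large-time behavior. This is known for rarefaction waves \cite{BLX}. Our aim is to prove it for shocks.

\medskip
\noindent$\bullet$ \textbf{Shock profiles as asymptotic states.} Suppose that the end states satisfy the Rankine--Hugoniot and Lax conditions with speed $\sigma$:
\begin{equation}\label{RH}
j:=\rho_-(u_--\sigma)=\rho_+(u_+-\sigma),\qquad ju_-+p(\rho_-)=ju_++p(\rho_+),\qquad u_->u_+.
\end{equation}
The shock belongs to the first family if $j>0$ and to the second if $j<0$. A \emph{shock profile} is a solution $(\rb,\ub)(x-\sigma t)$ of \eqref{EA} such that
\[
\rb,\ub\in C_b^\infty(\R),\qquad\inf\rb>0,\qquad(\rb,\ub)(\pm\infty)=(\rho_\pm,u_\pm),
\]
where $C_b^\infty$ denotes the bounded smooth functions with bounded derivatives of all orders.

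\subsection{Literature review}
Systems of the form \eqref{EA} arise as hydrodynamic limits of Cucker--Smale dynamics; see \cite{KMT} for regular kernels. Without pressure, the one-dimensional theory rests on a conserved quantity found in \cite{CCTT} and used for singular kernels in \cite{DKRT,ST}. With pressure, Constantin--Drivas--Shvydkoy \cite{CDS} used the related Bresch--Desjardins entropy to study periodic solutions. Small perturbations of a constant state are treated in \cite{CTT,BMTX,BTX,CJ}. For different end states, Bai--Li--Xu \cite{BLX} proved the stability of rarefaction waves. We know of no earlier result on the existence or stability of shock profiles of \eqref{EA}--\eqref{hyp}, even weak ones.

More is known for scalar equations with fractional diffusion. The fractal Burgers equation has no smooth traveling wave for $\alpha\le1$ \cite{BFW}, and Chmaj \cite{Chmaj} constructed one for $1<\alpha<2$. Achleitner--Ueda \cite{AU} proved the stability of monotone scalar waves under perturbations of zero mass. The inviscid limit to a shock is studied in \cite{AKV}.

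For the barotropic Navier--Stokes equations, Matsumura--Nishihara \cite{MN} proved shock stability by estimating antiderivatives, which requires zero mass. Using the effective velocity, Vasseur--Yao \cite{VY} and He--Huang \cite{HH} reached arbitrary strength under the same requirement. The method of $a$-contraction with shifts of Kang--Vasseur \cite{KV} needs no mass condition and applies to weak shocks; see also \cite{KVW}. Very recently, Mei--Yuan \cite{MY} and Wu--Yuan \cite{WY} removed both restrictions, by a variational contraction principle and by an observability argument, respectively. They also allow large perturbations. These works concern a local viscosity, for which the profile solves an ODE and has exponential tails.

\subsection{Main results}
Define
\begin{equation}\label{kPsi}
k(z):=\int_{|z|}^\infty\phi(y)\,dy\sim|z|^{-\alpha},\qquad\Psi(z):=\int_{|z|}^\infty k(y)\,dy\sim|z|^{1-\alpha},
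\end{equation}
where $\sim$ means that the ratio is bounded above and below by positive constants.

\begin{theorem}[Existence and uniqueness]\label{thm:profile}
Assume \eqref{hyp} with $1<\alpha<2$, and \eqref{RH}. Then a shock profile exists and is unique up to translation. Both $\rb$ and $\ub$ are strictly monotone, and
\begin{equation}\label{tail}
\lim_{\xi\to\pm\infty}\frac{\rb(\xi)-\rho_\pm}{\Psi(\xi)}=\frac{j(\rho_+-\rho_-)}{(u_\pm-\sigma)^2-p'(\rho_\pm)}.
\end{equation}
\end{theorem}

\begin{theorem}[Stability]\label{thm:main}
Let $(\rb,\ub)$ be any profile from Theorem \ref{thm:profile}. There are $\e_0,C_0>0$ with the following property. If $(\rho_0-\rb,u_0-\ub)\in H^2(\R)$ and
\[
\delta_0:=\|\rho_0-\rb\|_{H^\alpha(\R)}+\|u_0-\ub\|_{H^1(\R)}\le\e_0,
\]
then \eqref{EA} has a unique global solution with $\inf\rho>0$ and
\[
(\rho,u)-(\rb,\ub)(\cdot-\sigma t)\in C([0,\infty);H^2),\qquad u-\ub(\cdot-\sigma t)\in L^2_{\rm loc}([0,\infty);H^{2+\alpha/2}).
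\]
There is a shift $X\in C^1([0,\infty))$, with $|X(0)|\le C_0\delta_0$, such that
\[
(r,v)(t,x):=(\rho,u)(t,x)-(\rb,\ub)(x-\sigma t-X(t))
\]
satisfies
\begin{equation}\label{mainest}
\sup_{t\ge0}\big(\|r\|_{H^\alpha}^2+\|v\|_{H^1}^2\big)+\int_0^\infty\big(\|(r_x,v_x)\|_{L^2}^2+|\dot X|^2\big)\,dt\le C_0\delta_0^2
\end{equation}
and
\begin{equation}\label{mainlim}
\lim_{t\to\infty}\Big(\sup_{x\in\R}|(r,v)(t,x)|+|\dot X(t)|\Big)=0.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The strength $|u_+-u_-|$ is arbitrary, but $\e_0$ depends on the shock. We make no claim about large perturbations. The $H^2$ norm of the perturbation need not be small and does not enter \eqref{mainest}.
\item Since $\dot X\in L^2(0,\infty)$, we have $X(t)=o(\sqrt t)$.
\item The condition $\alpha>1$ is necessary. For $0<\alpha\le1$ there is no shock profile (Proposition \ref{prop:non}).
\item By \eqref{tail}, the difference between the profile and the inviscid shock is never integrable. It is not even square integrable when $\alpha\le3/2$.
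\end{enumerate}
\end{remark}

\subsection{Main ideas for the proof}
System \eqref{EA} is invariant under Galilean transformations and under $(x,u)\mapsto(-x,-u)$. \emph{From now on we assume $\sigma=0$ and $j>0$}, so that $\rho_-<\rho_+$.

The $a$-contraction method relies on a sharp Poincar\'e inequality, obtained by using the profile as the space variable. This change of variable is adapted to local dissipation and weak shocks. We keep the monotone weight and the shift of that method, but apply them to different unknowns. Let $K$ be the primitive of the linear nonlocal diffusion, defined in \eqref{Kdef}, and set
\begin{equation}\label{AB}
A:=u-\frac j\rho,\qquad B:=j(u+K\rho)+p(\rho)-\Pi,\qquad\Pi:=ju_\pm+p(\rho_\pm).
\end{equation}
We call these the \emph{flux defects}. They are the residuals of the two first integrals of the profile equations, so they vanish on every translate of the profile. The quantity $u+K\rho$ is the effective velocity behind \cite{CCTT,DKRT,CDS}. With $D_t=\partial_t+u\partial_x$, the defects satisfy the exact equations
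\[
\rho D_tA+B_x=\rho\,\cL_\rho A,\qquad D_tB+\rho p'(\rho)A_x=0,
\]
where $\cL_\rho$ is the alignment operator. These have the structure of the antiderivative equations in \cite{MN,VY}. As in \cite{VY}, compression gives a term of good sign at every strength. However, $A$ and $B$ lie in $H^1$ without any mass condition. Related unknowns are the flux variables of Evans function theory \cite{BHLZ} and the shape defect function of reaction-diffusion fronts \cite{AHR}.

Three difficulties remain. First, compression controls only $B$ in the shock layer. The weight supplies the control of $A$, and a Hardy inequality absorbs its commutator with $\cL_\rho$. Second, the energy of $(A,B)$ is not an entropy, and it produces a cubic term that is not localized near the shock. We cancel this term by adding a multiple of $B^3$ to the energy. Third, the density perturbation must be recovered from $(A,B)$. This amounts to inverting the linearized profile equation in algebraically weighted spaces, where the shift removes its one-dimensional kernel.

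\subsection{Organization of the paper}
Section \ref{sec:pre} collects the properties of the alignment operator, the profile and the flux defects. Section \ref{sec:apriori} states the a priori estimate and derives Theorem \ref{thm:main} from it. Sections \ref{sec:zero} and \ref{sec:high} prove that estimate. The appendices treat the profile equation and its linearization, and they are independent of Sections \ref{sec:apriori}--\ref{sec:high}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the $L^2(\R)$ norm, $\Lambda=|\partial_x|$, $\|f\|_{\dot H^\tau}=\|\Lambda^\tau f\|$, $\jp x=(1+x^2)^{1/2}$ and $\delta_hf=f(\cdot+h)-f$. We also fix
\[
s:=1-\frac\alpha2\in\Big(0,\frac12\Big),\qquad\omega(x):=\jp x^{-\alpha/2}\in L^2(\R).
\]
Unless stated otherwise, the constants $c,C>0$ depend only on $\phi$, $p$ and the end states.

\subsection{The alignment operator}
Let
\[
\cL_\zeta f(x):=\mathrm{p.v.}\int\phi(x-y)\big(f(y)-f(x)\big)\zeta(y)\,dy,\qquad\cL:=\cL_1.
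\]
Then $\cL_\zeta f=\cL(\zeta f)-f\cL\zeta$. The symbol of $\cL$ is $-m(\xi)$, where $m(\xi)=\int(1-\cos\xi z)\phi(z)\,dz\sim|\xi|^\alpha$. For bounded Lipschitz $f$ we put
\begin{equation}\label{Kdef}
Kf(x):=\int_0^\infty k(z)\big(f(x+z)-f(x-z)\big)\,dz.
\end{equation}
Integration by parts in $z$ gives $\partial_xK=\cL$. Thus $K$ is skew-symmetric, with symbol $im(\xi)/\xi$ of modulus $\sim|\xi|^{\alpha-1}$. If $f$ has limits at $\pm\infty$, then $Kf(\pm\infty)=0$ by dominated convergence. If $f'\in L^1$, then $Kf=\Psi*f'$ by Fubini's theorem.

We measure dissipation by
\[
\Gamma f(x):=\Big(\int\phi(h)|\delta_hf(x)|^2dh\Big)^{1/2},\qquad[f]:=\|\Gamma f\|\sim\|f\|_{\dot H^{\alpha/2}}.
\]

\begin{lemma}\label{lem:L}
For smooth functions, and by approximation whenever the right-hand sides are finite,
\begin{align}
-\int\zeta\psi\,\cL_\zeta f\,dx&=\cE_\zeta(f,\psi):=\frac12\iint\phi(h)\zeta(x)\zeta(x+h)\,\delta_hf\,\delta_h\psi\,dh\,dx,\label{T1}\\
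\Big|\int\psi\,\cL_\zeta f\,dx\Big|&\le C[f]\,\|\zeta\|_{H^{\alpha/2}}\|\psi\|_{H^{\alpha/2}},\label{T2}\\
\Big|\int\psi\,\cL_\zeta f\,dx\Big|&\le C\big(\|\cL f\|+\|\Gamma f\|_{L^\infty}\big)\|\zeta\|\,\|\psi\|_{H^{\alpha/2}}.\label{T3}
\end{align}
Moreover, for $f\in H^{1+\alpha/2}$ and $\eta>0$,
\begin{equation}\label{interp}
\|\cL f\|+\|\Gamma f\|_{L^\infty}+\|f_x\|+\|f_x\|_{L^\infty}+\|f\|_{\dot H^{1+s}}\le\eta[f_x]+C_\eta[f].
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ gives
\[
\int\psi\,\cL_\zeta f\,dx=\frac12\iint\phi(h)\,\delta_hf\,(\psi\,\delta_h\zeta-\zeta\,\delta_h\psi)\,dh\,dx=-\int\zeta\,\cL_\psi f\,dx.
\]
The first equality yields \eqref{T1}, and also \eqref{T2} because $H^{\alpha/2}\subset L^\infty$. The second yields \eqref{T3}, since $|\cL_\psi f|\le|\psi||\cL f|+\Gamma\psi\,\Gamma f$. From $|\delta_hf(x)|^2\le\|\delta_hf\|\|\delta_hf_x\|$ we get $\|\Gamma f\|_{L^\infty}^2\le[f][f_x]$. The other bounds in \eqref{interp} follow by splitting frequencies, because $\alpha$, $1$, $3/2$ and $1+s$ lie strictly between $\alpha/2$ and $1+\alpha/2$.
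\end{proof}

\subsection{Shock profiles}
A profile satisfies $\rb\ub=j$, and hence $\rb\,\cL_{\rb}\ub=-j\cL\rb$. Integrating the momentum equation, we find that the profile problem is equivalent to
\begin{equation}\label{prof}
\ub=\frac j{\rb},\qquad K\rb=g(\rb),\qquad g(\rho):=\frac1j\Big(\Pi-p(\rho)-\frac{j^2}\rho\Big).
\end{equation}
By \eqref{hyp} and \eqref{RH}, $g''<0$ and $g(\rho_\pm)=0$. In particular $g'(\rho_-)>0>g'(\rho_+)$. The next lemma is proved together with Theorem \ref{thm:profile} in Appendix \ref{app:profile}.

\begin{lemma}\label{lem:profile}
The profile satisfies $\rb'>0$, $\Gamma\rb\le C\omega$, and $|\rb^{(l)}|\le C_l\,\omega$ for all $l\ge1$.
\end{lemma}

\subsection{Hardy-type inequality and product estimates}
Set $\|f\|_*:=[f]+\|\omega f\|$.

\begin{lemma}\label{lem:hardy}
For $f\in H^1$ we have $\|f\|_*^2\le C[f]^2+C\int\rb'f^2\,dx$.
\end{lemma}

\begin{proof}
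For $n\ge0$ let $f_n$ be the mean of $f$ on $J_n=[2^n,2^{n+1}]$. Let $d_n^2$ be the integral of $\phi(x-y)|f(x)-f(y)|^2$ over $(J_n\cup J_{n+1})^2$. Then $\sum d_n^2\le2[f]^2$, and \eqref{hyp} gives
\[
\int_{J_n}\omega^2|f-f_n|^2dx\le Cd_n^2,\qquad|f_{n+1}-f_n|\le C2^{n(\alpha-1)/2}d_n.
\]
Hence $y_n=2^{n(1-\alpha)/2}|f_n|$ satisfies $y_{n+1}\le2^{(1-\alpha)/2}y_n+Cd_n$. Since $\alpha>1$, this implies $\sum y_n^2\le C(f_0^2+[f]^2)$, which bounds $\int_1^\infty\omega^2f^2dx$. The negative half-line is treated in the same way. It remains to note that $\rb'\ge c$ on $[-2,2]$.
\end{proof}

\begin{lemma}\label{lem:prod}
\textup{(i)} Let $F$ be smooth with $F(\cdot,0)=0$, and let $f\in H^1$, possibly vector valued, take values in a fixed small ball. Then $\|F(\rb,f)\|_*\le C_F\|f\|_*$. If also $\partial_fF(\cdot,0)=0$, then $\|F(\rb,f)\|_*\le C_F\|f\|_{L^\infty}\|f\|_*$.

\textup{(ii)} For either sign,
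\[
\|(b_1+b_2)f\|_{\dot H^{\pm s}}\le C\big(\|b_1\|_{L^\infty}+\|b_1'\|_{L^1}+\|b_2\|_{H^1}\big)\|f\|_{\dot H^{\pm s}}.
\]
\end{lemma}

\begin{proof}
(i) Varying the two arguments one at a time gives $\Gamma(F(\rb,f))\le C(|f|\Gamma\rb+\Gamma f)$. In the second case there is an extra factor $\|f\|_{L^\infty}$. Now use $\Gamma\rb\le C\omega$.

(ii) By duality it suffices to treat $\dot H^s$. Let $\Gamma_s$ be defined like $\Gamma$, with the kernel $|h|^{-1-2s}$. Then $\Gamma_s(bf)\le|f|\Gamma_sb+\|b\|_{L^\infty}\Gamma_sf$. For $b=\mathbf 1_{(y,\infty)}$ we have $\Gamma_sb=C|x-y|^{-s}$, and the classical Hardy inequality $\||x-y|^{-s}f\|\le C\|f\|_{\dot H^s}$ applies because $s<1/2$. Superposition in $y$ gives the bound for $b_1$. For $b_2$, the function $\Gamma_sb_2$ is bounded in $L^2\cap L^\infty$ by $C\|b_2\|_{H^1}$. Thus
\[
\|f\,\Gamma_sb_2\|\le\|f\|_{L^{2/(1-2s)}}\|\Gamma_sb_2\|_{L^{1/s}}\le C\|f\|_{\dot H^s}\|b_2\|_{H^1}.\qedhere
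\]
\end{proof}

\subsection{Flux defects}

\begin{lemma}\label{lem:AB}
If $(\rho,u)$ solves \eqref{EA}, then the functions \eqref{AB} satisfy
\begin{equation}\label{ABeq}
\rho D_tA+B_x=\rho\,\cL_\rho A,\qquad D_tB+\rho p'(\rho)A_x=0,
\end{equation}
and
\begin{equation}\label{Qdef}
Q:=K\rho-g(\rho)=\frac Bj-A.
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho D_t(1/\rho)=u_x$ and $\rho\,\cL_\rho(1/\rho)=-\cL\rho$. Therefore
\[
\rho D_tA=-p_x+\rho\,\cL_\rho u-ju_x=\rho\,\cL_\rho A-(p_x+j\cL\rho+ju_x)=\rho\,\cL_\rho A-B_x.
\]
Next, $D_tK\rho=-\cL(\rho u)+u\cL\rho=-\cL_\rho u$, so that $D_t(u+K\rho)=-p_x/\rho$. Hence
\[
D_tB=-\frac{jp'\rho_x}\rho-\rho p'u_x=-\rho p'A_x.
\]
Identity \eqref{Qdef} follows from the definitions.
\end{proof}

Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\int\chi\rb'\,dx=1$. The next lemma shows that $Q$ controls the density perturbation once translations are factored out. It is proved in Appendix \ref{app:coer}.

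\begin{lemma}\label{lem:coer}
There is $\e_1>0$ with the following property. If $r\in H^2$, $\|r\|_{H^1}\le\e_1$ and $\int\chi r\,dx=0$, then $Q=K(\rb+r)-g(\rb+r)$ satisfies
\[
\|r\|_{H^\alpha}\sim\|Q\|_{H^1},\qquad\|r\|_*\le C\|Q\|_*,\qquad[r_x]\le C\big(\|Q\|_*+\|Q\|_{\dot H^{1+s}}\big).
\]
\end{lemma}

\section{A priori estimates and proof of the main theorem}\label{sec:apriori}

\subsection{Local existence of solutions}

\begin{proposition}\label{prop:local}
Let $(\rho_0-\rb,u_0-\ub)\in H^2$ and $\inf\rho_0>0$. Then \eqref{EA} has a unique solution with $\rho>0$ on a maximal interval $[0,T^*)$ such that
\[
W:=(\rho-\rb,u-\ub)\in C([0,T^*);H^2),\qquad u-\ub\in L^2_{\rm loc}([0,T^*);H^{2+\alpha/2}).
\]
If $T^*<\infty$, then
\begin{equation}\label{blow}
\sup_{t<T^*}\big(\|1/\rho\|_{L^\infty}+\|W\|_{H^1}\big)+\int_0^{T^*}\|W\|_{H^{1+\alpha/2}}^2\,dt=\infty.
\end{equation}
\end{proposition}

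\begin{proof}
We use the standard iteration for symmetric hyperbolic systems \cite[Chapter 2]{Majda} and estimate the additional terms. Given an iterate $(\tilde\rho,\tilde u)$, the next one solves
\[
\rho_t+\tilde u\rho_x+\tilde\rho u_x=0,\qquad u_t+\tilde uu_x+\frac{p'(\tilde\rho)}{\tilde\rho}\rho_x=\cL_{\tilde\rho}u.
\]
This system has the symmetrizer $\operatorname{diag}(p'(\tilde\rho)/\tilde\rho,\tilde\rho)$. In the estimate of the second derivatives, Lemma \ref{lem:L} bounds the alignment terms by
\begin{equation}\label{tame}
\begin{aligned}
&-\cE_{\tilde\rho}(u_{xx},u_{xx})+\int\tilde\rho u_{xx}\big(2\cL_{\tilde\rho_x}u_x+\cL_{\tilde\rho_{xx}}u\big)\,dx\\
&\qquad\le-c[u_{xx}]^2+C\|u_{xx}\|_{H^{\alpha/2}}\|\tilde\rho_x\|_{H^1}\big(1+\|u-\ub\|_{H^{1+\alpha/2}}\big).
\end{aligned}
\end{equation}
Here the constants depend also on $\inf\tilde\rho$ and $\|\tilde\rho-\rb\|_{H^1}$. First derivatives are handled by \eqref{T1} and \eqref{T3}. At order zero the contribution is $-\cE_{\tilde\rho}(u,u-\ub)\le C[\ub]^2$. Since $1+\alpha/2<2$, these bounds give solvability of the linear problem by mollification, and a uniform $H^2$ bound for the iterates on a short time interval.

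The difference of two iterates has one additional source, of the form $\cL_{\tilde\rho_1-\tilde\rho_2}u$. By \eqref{T3}, its $H^{-\alpha/2}$ norm is at most $C\|\tilde\rho_1-\tilde\rho_2\|$. The iteration is therefore a contraction in $L^2$ for short times. The same estimate gives uniqueness.

Finally, suppose that the quantity in \eqref{blow} is finite, and let $Y=\int(p'(\rho)\rho^{-1}\rho_{xx}^2+\rho u_{xx}^2)\,dx$. The hyperbolic terms contribute at most $C(1+\|(\rho_x,u_x)\|_{L^\infty})Y$ to $Y'$. Together with \eqref{tame} for $\tilde\rho=\rho$, this gives
\[
Y'\le C\big(1+\|W\|_{H^{1+\alpha/2}}^2\big)(1+Y).
\]
Thus $\|W\|_{H^2}$ stays bounded and the solution continues beyond $T^*$.
\end{proof}

\subsection{Construction of the weight function}
We use the decreasing weight
\begin{equation}\label{weight}
a:=1+\lambda(\rho_+-\rb),\qquad a\ge1,\qquad a'=-\lambda\rb'<0.
\end{equation}
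The constant $\lambda\in(0,1)$ is fixed in Lemma \ref{lem:lead}.

\subsection{Construction of the shift}
Write $f^X=f(\cdot-X(t))$. The function
\[
y\mapsto\int\chi(x)\big(\rho_0(x+y)-\rb(x)\big)\,dx
\]
is continuous and equals $y+O(y^2)+O(\delta_0)$. For small $\delta_0$ it therefore has a zero $X(0)=O(\delta_0)$. Starting from this value, we solve
\begin{equation}\label{shift}
\dot X=\frac{\int\rho A\,(\chi')^X\,dx}{\int\rho\,(\chi')^X\,dx}.
\end{equation}
The right-hand side is continuous in $t$ and smooth in $X$ as long as the denominator does not vanish. With $r=\rho-\rb^X$, the denominator equals $-1+O(\|r\|)$. Since $\rho A=\rho u-j$, the mass equation and \eqref{shift} show that $\int\rho\chi^Xdx$ is constant. Hence
\begin{equation}\label{orth}
\int\chi^Xr\,dx=0.
\end{equation}

\subsection{A priori estimates}
Let $v=u-\ub^X$, and define the good terms
\begin{equation}\label{good}
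\begin{gathered}
\bG:=\int(\rb')^X(A^2+B^2)\,dx,\qquad D_A:=[A]^2,\qquad D_{A,1}:=[A_x]^2,\\
D_B:=\|B\|_{\dot H^{1-s}}^2+\|B\|_{\dot H^{1+s}}^2,\qquad\bD:=\bG+D_A+D_{A,1}+D_B.
\end{gathered}
\end{equation}
Note that $1-s=\alpha/2$.

\begin{proposition}\label{prop:apriori}
There are $\e,C>0$ with the following property. Let $(\rho,u)$ be a solution on $[0,T]$ as in Proposition \ref{prop:local}, let $X$ satisfy \eqref{shift} and \eqref{orth}, and assume
\begin{equation}\label{small}
\sup_{0\le t\le T}\big(\|r\|_{H^\alpha}+\|v\|_{H^1}\big)\le\e.
\end{equation}
Then
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\big(\|r\|_{H^\alpha}^2+\|v\|_{H^1}^2\big)+\int_0^T\bD\,dt\le C\big(\|r(0)\|_{H^\alpha}^2+\|v(0)\|_{H^1}^2\big),
\end{equation}
and
\begin{equation}\label{controlled}
|\dot X|^2+\|(A_x,B_x,r_x,v_x)\|^2+[r_x]^2\le C\bD.
\end{equation}
In addition, there is an absolutely continuous function $E_1(t)\sim\|(A_x,B_x)\|^2$ with $E_1'\le C\bD$.
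\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
Since $X(0)=O(\delta_0)$ and $\rb',\ub'\in H^2$, the right-hand side of \eqref{apriori} is at most $C\delta_0^2$. If $\e_0$ is small, \eqref{apriori} improves the bound $\e$ in \eqref{small} to $\e/2$. By continuity, the shift exists and \eqref{apriori} holds on all of $[0,T^*)$.

Suppose that $T^*<\infty$. Then $X$ is bounded, and $A,r\in L^2(0,T^*;H^{1+\alpha/2})$ by \eqref{apriori} and \eqref{controlled}. The same is true of $v=A-jr/(\rho\rb^X)$, by the composition estimate in $H^{1+\alpha/2}\cap L^\infty$. This contradicts \eqref{blow}. Hence $T^*=\infty$, and \eqref{mainest} follows.

Next, $E_1\le C\bD$ and $E_1'\le C\bD$ imply
\[
E_1(t)\le C\int_{t-1}^t\bD\,d\tau\longrightarrow0.
\]
Since $(A,B)$ is bounded in $L^2$, interpolation gives $\|(A,B)\|_{L^\infty}+[A]+[B]\to0$. We apply Lemma \ref{lem:coer}, translated by $X(t)$, and use \eqref{Qdef} and $\omega\in L^2$. This gives $[r]\to0$, and hence $\|r\|_{L^\infty}\to0$ because $\alpha/2>1/2$. The formula for $v$ and \eqref{shift} now yield \eqref{mainlim}. \qed

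\section{Zeroth order estimates}\label{sec:zero}

In this section and the next we work under the hypotheses of Proposition \ref{prop:apriori}, with $\e$ small. We drop the superscript $X$. Thus $\rb$, $\ub$, $a$, $\chi$, $\omega$ and the norm $\|\cdot\|_*$ are all centered at $X(t)$. Our goal here is the following estimate.

\begin{lemma}\label{lem:zero}
There is a functional $E_0\sim\|(A,B)\|^2$ such that
\[
\frac{dE_0}{dt}+c_0(\bG+D_A)\le C\e\bD,\qquad c_0>0.
\]
\end{lemma}

\subsection{Quantities controlled by the good terms}
Put $Z=(A,B,r)$. From $A=v+jr/(\rho\rb)$, \eqref{Qdef} and Lemma \ref{lem:coer}, we obtain
\begin{equation}\label{equiv}
\|(A,B)\|_{H^1}\sim\|r\|_{H^\alpha}+\|v\|_{H^1},\qquad\|Z\|_{H^1}\le C\e.
\end{equation}
Since $\rb'\ge c$ on the support of $\chi$, \eqref{shift} gives
\begin{equation}\label{Xdot}
|\dot X|\le C\min\{\e,\bG^{1/2}\}.
\end{equation}
Lemmas \ref{lem:hardy} and \ref{lem:coer} and inequality \eqref{interp} give
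\begin{equation}\label{ctrl}
\begin{gathered}
\|A\|_*^2\le C(\bG+D_A),\\
\|Z\|_*^2+\|Z_x\|^2+[r_x]^2+\|r_x\|_{\dot H^s}^2+\|(A_x,r_x)\|_{L^\infty}^2\le C\bD.
\end{gathered}
\end{equation}
Finally, since $\rb'\le C\omega$ and $\|\omega r\|_{H^1}^2\le C\bD$,
\begin{equation}\label{vx}
v_x=A_x-\frac j{\rho^2}r_x+O(\rb'|r|),\qquad\|v_x\|^2+\|v_x\|_{L^\infty}^2\le C\bD.
\end{equation}
In particular, \eqref{controlled} holds.

\subsection{Weighted energy identity}
Define
\begin{equation}\label{kappa}
\kappa(\rho):=\frac1{\rho^2p'(\rho)},\qquad\beta(\rho):=-\frac12\rho^2\kappa'(\rho)=\rho\kappa(\rho)+\frac{p''(\rho)}{2p'(\rho)^2}>0,
\end{equation}
and let $e:=\frac12(A^2+\kappa(\rho)B^2)$. By \eqref{ABeq} and $D_t\rho=-\rho u_x$,
\[
(\rho e)_t+(\rho ue+AB)_x=\rho A\,\cL_\rho A+\beta(\rho)u_xB^2.
\]
We multiply by $a$ and integrate. Since $a_x=-\lambda\rb'$ and $a_t=\lambda\dot X\rb'$, we find
\begin{equation}\label{energy}
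\frac d{dt}\int a\rho e\,dx=\mathcal J+\mathcal C,
\end{equation}
where
\begin{align*}
\mathcal J&:=-\lambda\int\rb'\big(\rho(u-\dot X)e+AB\big)\,dx+\int a\beta(\rho)\ub'B^2\,dx-\cE_\rho(A,aA),\\
\mathcal C&:=\int a\beta(\rho)v_xB^2\,dx.
\end{align*}

\subsection{Estimates of the leading-order terms}

\begin{lemma}\label{lem:lead}
One can choose $\lambda$ so that $\mathcal J\le-c_0(\bG+D_A)$ for some $c_0>0$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ do not depend on $\lambda$. By \eqref{equiv} and \eqref{Xdot}, we have $\rho(u-\dot X)\ge j/2$. Hence
\[
\rho(u-\dot X)e+AB\ge\frac j8A^2-\frac2jB^2.
\]
Since $\ub'=-j\rb'/\rb^2$, we also have $a\beta(\rho)\ub'\le-c\rb'$. Finally, $\delta_h(aA)=a(\cdot+h)\delta_hA-\lambda A\,\delta_h\rb$. Lemma \ref{lem:profile} and \eqref{ctrl} therefore give
\[
\cE_\rho(A,aA)\ge c[A]^2-C\lambda[A]\,\|\omega A\|\ge\frac c2D_A-C\lambda^2(\bG+D_A).
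\]
Altogether,
\[
\mathcal J\le-\frac{\lambda j}8\int\rb'A^2dx-\Big(c-\frac{2\lambda}j\Big)\int\rb'B^2dx-\frac c2D_A+C\lambda^2(\bG+D_A).
\]
It suffices to fix $\lambda$ small.
\end{proof}

\subsection{Cancellation of the cubic term}

\begin{lemma}\label{lem:cubic}
There is $q\in C^\infty([\rho_-,\rho_+])$ such that
\[
\Big|\mathcal C+\frac d{dt}\int q(\rb)B^3\,dx\Big|\le C\e\bD.
\]
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to $O(\e\bD)$. By \eqref{equiv}, \eqref{ctrl} and Lemma \ref{lem:prod}(i), the following terms are of that size, for any fixed smooth $F$:
\begin{align}
\int|Z|^3|Z_x|\,dx&\le\|Z\|_{L^\infty}^2\|Z\|\|Z_x\|\le C\|Z\|^2\|Z_x\|^2,\label{N1}\\
\int\rb'B^2(|Z|+|Z_x|)\,dx&\le C\e\big(\bG+\bG^{1/2}\|Z_x\|\big),\label{N2}\\
\Big|\int F(\rb)B^2\,\cL r\,dx\Big|&\le[F(\rb)B^2]\,[r]\le C\e\|B\|_*[r].\label{N3}
\end{align}
Regard $a\beta(\rb)$ as a smooth function $H(\rb)$. By \eqref{vx}, \eqref{N1} and \eqref{N2},
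\begin{equation}\label{C1}
\mathcal C\approx\int H(\rb)B^2\Big(A_x-\frac j{\rb^2}r_x\Big)\,dx.
\end{equation}

We first eliminate $r_x$. Differentiating \eqref{Qdef} and using \eqref{prof}, we get
\[
g'(\rho)r_x=\cL r+A_x-\frac{B_x}j+O(\rb'|r|).
\]
Multiply by $F(\rb)B^2$ and integrate. Since $\int F(\rb)B^2B_x\,dx=-\frac13\int F'(\rb)\rb'B^3dx$, the bounds \eqref{N1}--\eqref{N3} give
\begin{equation}\label{C2}
\int F(\rb)g'(\rb)B^2r_x\,dx\approx\int F(\rb)B^2A_x\,dx.
\end{equation}
Because $g'(\rho_\pm)\ne0$, we can choose a smooth $F$ with $F(z)g'(z)=jH(z)/z^2$ for $z$ near $\rho_-$ and near $\rho_+$. Then $F(\rb)g'(\rb)-jH(\rb)/\rb^2$ is supported within a fixed distance of $X(t)$, so it is $O(\rb')$. From \eqref{N2}, \eqref{C1} and \eqref{C2} we conclude that
\[
\mathcal C\approx\int(H-F)(\rb)B^2A_x\,dx.
\]

On the other hand, the second equation in \eqref{ABeq} gives
\begin{align*}
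\frac d{dt}\int q(\rb)B^3dx&=\int\big((q(\rb)u)_x-\dot Xq'(\rb)\rb'\big)B^3dx-3\int q(\rb)\rho p'(\rho)B^2A_x\,dx\\
&\approx-3\int q(\rb)\,\rb\,p'(\rb)B^2A_x\,dx.
\end{align*}
Here we used $|u_x|\le C(\rb'+|Z_x|)$, \eqref{N1} and \eqref{N2}. The lemma follows with $q(z)=(H-F)(z)/(3zp'(z))$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:zero}}
Set $E_0:=\int\big(a\rho e+q(\rb)B^3\big)dx$. Since $\|B\|_{L^\infty}\le C\e$, we have $E_0\sim\|(A,B)\|^2$. The estimate follows from \eqref{energy} and Lemmas \ref{lem:lead} and \ref{lem:cubic}. \qed

\section{Higher order estimates}\label{sec:high}

The solutions of Proposition \ref{prop:local} satisfy $A\in C_tH^2$, $B\in C_tH^{3-\alpha}$ and $A_t,B_t\in C_tL^2$. This justifies the computations below. For the transport equation of $B_x$, whose velocity is Lipschitz and whose source lies in $L^2$, one uses Friedrichs' commutator lemma.

\subsection{$H^1$-estimates for the flux defects}

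\begin{lemma}\label{lem:H1}
Let $E_1:=\frac12\int\rho\big(A_x^2+\kappa(\rho)B_x^2\big)dx$. There is $c_1>0$ such that, for every $\eta>0$,
\[
\frac{dE_1}{dt}+c_1D_{A,1}\le(\eta+C\e)\bD+C_\eta D_A.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{ABeq}, we obtain
\[
D_tA_x+u_xA_x+(B_x/\rho)_x=\cL_\rho A_x+\cL_{\rho_x}A,\qquad D_tB_x+u_xB_x+(\rho p'A_x)_x=0.
\]
We test these equations with $\rho A_x$ and $\rho\kappa B_x$. The terms $A_xB_{xx}$ and $B_xA_{xx}$ cancel after integration. Using \eqref{kappa}, we find
\begin{align*}
\frac{dE_1}{dt}+\cE_\rho(A_x,A_x)={}&\int\frac{p''}{2(p')^2}(\ub'+v_x)B_x^2\,dx\\
&+\int\Big(\rho A_x\,\cL_{\rho_x}A-\rho u_xA_x^2-\frac{p''}{p'}\rho_xA_xB_x\Big)dx.
\end{align*}
Since $p''\ge0$ and $\ub'<0$, the first integral is at most $C\|v_x\|_{L^\infty}\|B_x\|^2$. This is bounded by $C\e\bD$, by \eqref{equiv}, \eqref{ctrl} and \eqref{vx}. For the second integral we use $\|(\rho_x,u_x)\|\le C$, \eqref{T3} and $\|\rho A_x\|_{H^{\alpha/2}}\le C\|A_x\|_{H^{\alpha/2}}\le C\bD^{1/2}$. It is at most
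\[
C\big(\|\cL A\|+\|\Gamma A\|_{L^\infty}+\|A_x\|_{L^\infty}\big)\bD^{1/2}.
\]
By \eqref{interp} and Young's inequality, this is at most $\eta\bD+C_\eta D_A$.
\end{proof}

\subsection{Dissipation of $B$}
We recover $D_B$ from a cross term of Kawashima type \cite{Kaw}. Let
\[
M:=\rho A,\qquad T_\tau:=\partial_x\Lambda^{2\tau-2},\qquad I_\tau:=\int M\,T_\tau B\,dx,\qquad I:=I_{1-s}+I_{1+s}.
\]
The orders of $T_{1-s}$ and $T_{1+s}$ are $\alpha-1$ and $3-\alpha$. Both lie in $(0,2)$, so $|I|\le C\|(A,B)\|_{H^1}^2$.

\begin{lemma}\label{lem:cross}
There is $C_2>0$ such that
\[
\frac{dI}{dt}+\frac12D_B\le C_2(\bG+D_A+D_{A,1})+C\e\bD.
\]
\end{lemma}

\begin{proof}
By \eqref{ABeq}, $M_t+(uM)_x+B_x=\rho\,\cL_\rho A$. For $\tau=1\pm s$ it follows that
\[
\frac{dI_\tau}{dt}+\|B\|_{\dot H^\tau}^2=\int\big(\rho\,\cL_\rho A-(uM)_x\big)T_\tau B\,dx+\int(uB_x+\rho p'A_x)\,T_\tau M\,dx.
\]
We have $\|T_\tau f\|_{\dot H^{1-\tau}}=\|f\|_{\dot H^\tau}$. Also, multiplication by $u$ or by $\rho p'(\rho)$ is bounded on $\dot H^{\tau-1}=\dot H^{\pm s}$, by Lemma \ref{lem:prod}(ii). Therefore
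\begin{equation}\label{cross1}
\frac{dI_\tau}{dt}+\frac12\|B\|_{\dot H^\tau}^2\le C\|(A,M,uM)\|_{\dot H^\tau}^2+C\|\rho\,\cL_\rho A\|_{\dot H^{\tau-1}}^2.
\end{equation}

\noindent$\bullet$ \textbf{The local terms.} We have $M=\rb A+rA$ and $uM=jA+\rho A^2$. Lemma \ref{lem:prod}(i) gives
\[
\|(A,M,uM)\|_{\dot H^{1-s}}\le C\|A\|_*+C\e\|r\|_*.
\]
Next, $M_x=\rho A_x+\rb'A+Ar_x$ and $(uM)_x=\rho uA_x+AM_x$. By Lemma \ref{lem:prod}(ii), Lemma \ref{lem:profile} and \eqref{interp},
\begin{align*}
\|(A,M,uM)\|_{\dot H^{1+s}}&\le C\big(\|A_x\|_{\dot H^s}+\|\rb'A\|_{H^1}+\|A\|_{H^1}\|r_x\|_{\dot H^s}\big)\\
&\le C\big(\|A\|_*+[A_x]\big)+C\e\|r_x\|_{\dot H^s}.
\end{align*}

\noindent$\bullet$ \textbf{The alignment term.} By \eqref{T1}, $\|\rho\,\cL_\rho A\|_{\dot H^{-\alpha/2}}\le C[A]$. For $\psi\in C_c^\infty$, integration by parts in $x$ gives
\[
-\cE_\rho(A,\psi_x)=\cE_\rho(A_x,\psi)+\frac12\iint\phi(h)\,\partial_x\big(\rho(x)\rho(x+h)\big)\,\delta_hA\,\delta_h\psi\,dh\,dx.
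\]
The right-hand side is bounded by $C([A_x]+\|\rho_x\|\|\Gamma A\|_{L^\infty})[\psi]$. By duality, $\|\rho\,\cL_\rho A\|_{\dot H^s}\le C([A]+[A_x])$. Since $-\alpha/2<-s<s$, the same bound holds in $\dot H^{-s}$.

We insert these bounds into \eqref{cross1}, use \eqref{ctrl}, and add the two inequalities.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
Set $E:=NE_0+E_1+\nu I$. First choose $\nu\in(0,c_1]$ so that $\nu C_2\le c_1/2$ and $\nu|I|\le\frac12(E_0+E_1)$. Then take $\eta=\nu/8$, and $N\ge1$ with $Nc_0\ge\nu C_2+C_\eta+\nu/2$. Lemmas \ref{lem:zero}, \ref{lem:H1} and \ref{lem:cross} give
\[
\frac{dE}{dt}+\frac\nu2\bD\le\Big(\frac\nu8+CN\e\Big)\bD.
\]
For small $\e$ we obtain $E'+\frac\nu4\bD\le0$. By \eqref{equiv}, $E\sim\|r\|_{H^\alpha}^2+\|v\|_{H^1}^2$, and \eqref{apriori} follows. We proved \eqref{controlled} in Section \ref{sec:zero}, and Lemma \ref{lem:H1} gives the statement about $E_1$. \qed

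\appendix

\section{Weighted estimates for $K-b$}\label{app:linear}

Let $b\in C_b^\infty(\R)$ be real valued, with nonzero limits $b_\pm$ at $\pm\infty$. If $\omega f\in L^2$, then $Kf$ is defined as a distribution, because $K\psi=O(\omega^2)$ for $\psi\in C_c^\infty$. We call a smooth, even, positive function $\mu$ \emph{admissible} if $\mu(0)=1$ and $|\mu'/\mu|\le\frac\alpha2|x|\jp x^{-2}$. Such a weight satisfies
\begin{equation}\label{adm}
\omega\le\mu\le\omega^{-1},\qquad\frac{\mu(x)}{\mu(y)}\le\max\Big\{\frac{\jp x}{\jp y},\frac{\jp y}{\jp x}\Big\}^{\alpha/2}.
\end{equation}

\begin{lemma}\label{lem:weighted}
There are $C,L>0$, depending only on $\phi$ and $b$, such that
\begin{equation}\label{west}
\|\mu f\|_{H^{\alpha-1}}\le C\|\mu(K-b)f\|+C\|f\|_{L^2(-L,L)}
\end{equation}
whenever $\mu$ is admissible and $\mu f,\ \mu(K-b)f\in L^2$. Consequently, if $\omega f\in L^2$ and $\omega^{-1}(K-b)f\in L^2$, then $\omega^{-1}f\in L^2$.
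\end{lemma}

\begin{proof}
Take a smooth partition of unity $\theta_++\theta_-=1$ with $\theta_\pm=1$ for $\pm x\ge1$. Let $F=\mu f$ and $\zeta=\theta_\pm\mu$. Then
\begin{equation}\label{loc}
(K-b_\pm)(\theta_\pm F)=\zeta(K-b)f+(b-b_\pm)\theta_\pm F+\mathcal R,
\end{equation}
where
\[
\mathcal R(x)=\int\operatorname{sgn}(y-x)\,k(x-y)\,\frac{\zeta(y)-\zeta(x)}{\mu(y)}\,F(y)\,dy.
\]
If $|x-y|\le\jp y/2$, the kernel is bounded by $C|x-y|^{1-\alpha}\jp y^{-1}$. Otherwise $|x-y|\ge\frac13\max\{\jp x,\jp y\}$, and \eqref{adm} bounds the kernel by $C\omega(x)\omega(y)$. Applying the Cauchy--Schwarz inequality to the first part, we obtain
\[
\|\mathcal R\|\le C\|\jp x^{1-\alpha}F\|+C\|\omega F\|_{L^1}.
\]
Now $\jp x^{1-\alpha}$ and $(b-b_\pm)\theta_\pm$ vanish at infinity, and $\omega\in L^2$. So, for any $\eta>0$, the last two terms of \eqref{loc} have norm at most $\eta\|F\|+C\|F\|_{L^2(-L,L)}$, with $L$ depending on $\eta$ but not on $\mu$.

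The symbol of $K$ is purely imaginary, so that of $K-b_\pm$ has modulus at least $c\jp\xi^{\alpha-1}$. Adding the estimates for the two signs and taking $\eta$ small proves \eqref{west}. For the last assertion, use the admissible weights $\mu_n=\jp x^{\alpha/2}\jp{x/n}^{-\alpha}\le C_n\omega$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:liouville}
If $\omega f\in L^2$ and $Kf=bf$, then $f\in L^1$. If in addition $\int f\,dx=0$, then $f=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weighted}, $\omega^{-1}f\in L^2$, so $f\in L^1\cap L^2$. Each use of the equation gains $\alpha-1$ derivatives, so $f\in H^l$ for all $l$. If $\int f\,dx=0$, then $z(x)=\int_{-\infty}^xf$ vanishes at $\pm\infty$ and solves $\cL z=bz'$. At a positive global maximum or a negative global minimum we would have $z'=0$ and $\cL z\ne0$. Hence $z=0$.
\end{proof}

\section{The shock profile}\label{app:profile}

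\begin{proof}[Proof of Theorem \ref{thm:profile} and Lemma \ref{lem:profile}]
We solve \eqref{prof}.

\medskip
\noindent$\bullet$ \textbf{An auxiliary flow.} Let $z_0$ be smooth and nondecreasing, with $z_0=\rho_\pm$ for $\pm x\ge1$. Consider
\begin{equation}\label{scalar}
z_t+g(z)_x=\cL z,\qquad z(0)=z_0.
\end{equation}
We recall the standard construction, given in \cite{DGV} for the fractional Laplacian. By \eqref{hyp}, the kernel $P_t$ of $e^{t\cL}$ is the convolution of an $\alpha$-stable density with a probability measure. Hence $\|\partial_xP_t\|_{L^1}\le Ct^{-1/\alpha}$, which is integrable at $t=0$. Duhamel's formula gives a local solution with $z-z_0\in C^1_tH^l$ for all $l$. The maximum principle, applied to $z$ and to $z_x$, gives $\rho_-\le z\le\rho_+$ and $z_x\ge0$. In particular the solution is global.

If the derivatives of order less than $l$ are uniformly bounded, then for $t>t_0$
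\[
\|\partial_x^lz(t)\|_{L^\infty}\le C(t-t_0)^{-1/\alpha}+C\int_{t_0}^t(t-\tau)^{-1/\alpha}\big(1+\|\partial_x^lz(\tau)\|_{L^\infty}\big)\,d\tau.
\]
The singular Gronwall inequality on unit intervals and induction on $l$ show that all spatial derivatives of $z$ are bounded uniformly in $t$.

\medskip
\noindent$\bullet$ \textbf{Existence.} Let $S=Kz-g(z)$. Then $z_t=S_x$, and so
\[
S_t+g'(z)S_x=\cL S.
\]
Since $S(0)=O(\jp x^{1-\alpha})$, we can fix an integer $n$ with $S(0)\in L^{2n}$. We test with $S^{2n-1}$ and use the elementary inequality $(y_1-y_2)(y_1^{2n-1}-y_2^{2n-1})\ge\frac{2n-1}{n^2}(y_1^n-y_2^n)^2$. This gives
\[
\frac d{dt}\|S^n\|^2+c[S^n]^2\le\int g''(z)z_xS^{2n}\,dx\le0.
\]
Thus $\|S^n\|$ is bounded, and $[S^n(t_i)]\to0$ along a sequence $t_i\to\infty$. Since $\alpha/2>1/2$, interpolation gives $\|S(t_i)\|_{L^\infty}\to0$.

Translate $z(t_i)$ so that its value at the origin is $(\rho_-+\rho_+)/2$. A subsequence converges locally, with all derivatives, to a nondecreasing $\rb\in C_b^\infty$. Dominated convergence in \eqref{Kdef} gives $K\rb=g(\rb)$. Since $K\rb(\pm\infty)=0$, the limits of $\rb$ are zeros of $g$. They lie on either side of $\rb(0)$, so $\rb(\pm\infty)=\rho_\pm$. Finally, $\cL\rb'=g'(\rb)\rb''+g''(\rb)(\rb')^2$. At a zero of $\rb'$ the right-hand side would vanish and the left-hand side would be positive. Hence $\rb'>0$.

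\medskip
\noindent$\bullet$ \textbf{Uniqueness.} Let $\tilde\rho$ be the density of another profile, and let $f_y=\tilde\rho-\rb(\cdot-y)$. Then $f_y$ is bounded and $Kf_y=b_yf_y$, where
\[
b_y=\int_0^1g'\big(\rb(\cdot-y)+\theta f_y\big)\,d\theta
\]
has the limits $g'(\rho_\pm)\ne0$. By Lemma \ref{lem:liouville}, $f_y\in L^1$. Since $\int f_y\,dx=\int f_0\,dx+y(\rho_+-\rho_-)$, the integral vanishes for some $y$. The same lemma then gives $f_y=0$.

\medskip
\noindent$\bullet$ \textbf{Decay of derivatives.} Let $b=g'(\rb)$. Then $(K-b)\rb'=0$, and $|(K-b)\rb^{(l)}|\le C_l\sum_{1\le i<l}|\rb^{(i)}|$ for $l\ge2$. By Lemma \ref{lem:weighted} and induction, $\omega^{-1}\rb^{(l)}\in L^2$ for all $l\ge1$. Sobolev embedding gives $|\rb^{(l)}|\le C_l\,\omega$. The pointwise and $L^2$ bounds for $\rb'$ imply
\[
|\delta_h\rb(x)|\le C\omega(x)\min\{|h|,|h|^{1/2}\}\qquad\text{for }|h|\le\jp x/2.
\]
Since $1<\alpha<2$, these $h$ contribute at most $C\omega(x)^2$ to $(\Gamma\rb)^2$. The remaining $h$ contribute at most $Ck(\jp x/2)\le C\omega(x)^2$.

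\medskip
\noindent$\bullet$ \textbf{The tails.} We have $g(\rb(x))=\int\Psi(x-y)\rb'(y)\,dy$. As $|x|\to\infty$, the region $|x-y|<|x|/2$ contributes at most
\[
C|x|^{-\alpha/2}\big(1+\|\Psi\|_{L^2(1,|x|)}\big)=o(|x|^{1-\alpha}).
\]
On the complement, $\Psi(x-y)/\Psi(x)$ is bounded, and it tends to $1$ for each fixed $y$ by \eqref{kPsi}. Dominated convergence gives $g(\rb(x))/\Psi(x)\to\rho_+-\rho_-$. This is \eqref{tail}, because $jg'(\rho_\pm)=u_\pm^2-p'(\rho_\pm)$.
\end{proof}

The next statement is the counterpart for \eqref{EA} of the scalar result in \cite{BFW}.

\begin{proposition}\label{prop:non}
If \eqref{hyp} holds with $0<\alpha\le1$, there is no shock profile with $u_->u_+$.
\end{proposition}

\begin{proof}
Take $\sigma=0$ and integrate the momentum equation over $(0,N)$. By antisymmetry,
\[
\int_0^N\int_{\R\setminus(0,N)}\phi(x-y)\rb(x)\rb(y)\big(\ub(y)-\ub(x)\big)\,dy\,dx=\big(\rb\ub^2+p(\rb)\big)\Big|_0^N=O(1).
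\]
Let $\ell_N=\int_1^Nx^{-\alpha}dx$, which tends to infinity, and fix $L$ large. The region $x>L$, $y<-L$ contributes at least $c\ell_N-C_L$, with $c$ independent of $L$. The region $L<x<N-1$, $y>N$ contributes at most $C\ell_N\sup_{x>L}|\ub-u_+|$ in absolute value. On the remaining regions one of the variables stays within a bounded distance of $0$ or $N$. They contribute $O_L(1)$, because $|\ub(y)-\ub(x)|\le C\min\{1,|x-y|\}$. For large $L$ the left-hand side therefore tends to infinity with $N$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{lem:coer}}\label{app:coer}

Let $b=g'(\rb)$ and $\rho=\rb+r$.

\medskip
\noindent$\bullet$ \textbf{The linear estimate.} We claim that, for $\mu\in\{1,\omega\}$ and $f\in H^1$,
\begin{equation}\label{inv}
\|\mu f\|\le C\|\mu(K-b)f\|+C\Big|\int\chi f\,dx\Big|.
\end{equation}
If not, there are $f_n$ with $\|\mu f_n\|=1$ for which both terms on the right tend to zero. By \eqref{west}, $\mu f_n$ is bounded in $H^{\alpha-1}$. A subsequence converges to some $\mu f$, weakly in $L^2$ and strongly in $L^2_{\rm loc}$. The limit satisfies $Kf=bf$ and $\int\chi f\,dx=0$, and $f\ne0$ by \eqref{west}. By Lemma \ref{lem:liouville}, $f\in L^1$. Choose $d\in\R$ so that $f-d\rb'$ has zero integral. The same lemma gives $f=d\rb'$. But then $d=\int\chi f\,dx=0$, a contradiction.

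\medskip
\noindent$\bullet$ \textbf{Low norms.} By \eqref{prof},
\[
(K-b)r=Q+\mathcal N,\qquad\mathcal N:=g(\rb+r)-g(\rb)-g'(\rb)r.
\]
We have $|\mathcal N|\le C\e_1|r|$, and $\|\mathcal N\|_*\le C\e_1\|r\|_*$ by Lemma \ref{lem:prod}(i). For small $\e_1$, \eqref{inv} yields
\begin{equation}\label{low}
\|r\|\le C\|Q\|,\qquad\|\omega r\|\le C\|\omega Q\|.
\end{equation}
Next we apply \eqref{inv} with $\mu=1$ to $\delta_hr$. Observe that
\[
(K-b)\delta_hr=\delta_h(Q+\mathcal N)+r(\cdot+h)\,\delta_hb,\qquad\Big|\int\chi\,\delta_hr\,dx\Big|^2\le C\int r^2|\delta_{-h}\chi|^2dx.
\]
The second bound holds because the support of $\delta_{-h}\chi$ has uniformly bounded measure. We square \eqref{inv} and integrate against $\phi(h)\,dh$. Since $\Gamma b+\Gamma\chi\le C\omega$,
\[
[r]\le C\big([Q]+[\mathcal N]+\|r\,\Gamma b\|+\|r\,\Gamma\chi\|\big)\le C\big([Q]+\e_1\|r\|_*+\|\omega r\|\big).
\]
Together with \eqref{low}, this gives $\|r\|_*\le C\|Q\|_*$.

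\medskip
\noindent$\bullet$ \textbf{High norms.} Differentiating the definition of $Q$, we get
\begin{equation}\label{highr}
\cL r=Q_x+g'(\rho)r_x+\big(g'(\rho)-g'(\rb)\big)\rb'.
\end{equation}
Hence $\|r\|_{\dot H^\alpha}\le C(\|Q_x\|+\|r\|_{H^1})$. Interpolation and \eqref{low} give $\|r\|_{H^\alpha}\le C\|Q\|_{H^1}$. The reverse inequality follows directly from $Q=Kr-(g(\rho)-g(\rb))$.

Finally, take the $\dot H^s$ norm in \eqref{highr}, and note that $\alpha+s=1+\alpha/2$. We estimate the second term on the right by Lemma \ref{lem:prod}(ii), and the third in $H^1$ by Lemma \ref{lem:profile}. This gives
\[
[r_x]\le C\big(\|Q\|_{\dot H^{1+s}}+\|r\|_{\dot H^{1+s}}+\|r_x\|+\|\omega r\|\big).
\]
By \eqref{interp}, $[r_x]\le C(\|Q\|_{\dot H^{1+s}}+\|r\|_*)$, which completes the proof. \qed

\end{document}
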